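\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\GG}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}

\begin{document}

\begin{center}
{\Large\bf MAXIMAL JUMPING LINES AND SYMMETRIES\\[2mm]
OF INSTANTON BUNDLES OVER $\PP^3$}
\end{center}

\centerline{Claude. Autonomous unpublished manuscript}

\vspace{3mm}

{\bf Abstract:} We give short proofs of the three theorems of Costa and
Ottaviani which relate the $k$-jumping lines of a $k$-instanton bundle on
$\PP^3$ to its stability under $SL(4)$, to its symmetry group and to its being
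special. The monad is never put in normal form. All the symmetries are obtained
at once, from the stabilizer of a binary quadratic form.

\section{Introduction}

Let $V$ be a complex vector space of dimension $4$ and let $k\ge1$. A rank $2$
bundle $E$ on $\PP^3=\PP(V)$ with $c_1=0$, $c_2=k$ and $h^0E=h^1E(-2)=0$ is
called a $k$-instanton bundle. The group $SL(V)$ acts on the moduli space
$MI(k)$ of these bundles. We write $Sym(E)$ for the stabilizer of $[E]$ and
$Sym^0(E)$ for its identity component. The space $MI(k)$ is affine
(\cite{CO03}), and accordingly a point is called stable if its orbit is closed
and its stabilizer is finite.

On every line $E$ splits as $\OO(p)\oplus\OO(-p)$ with $0\le p\le k$. The lines
with $p=k$ are the $k$-jumping lines, and they form a subscheme $Z_k(E)$ of the
Grassmannian. The bundle is special if $h^0E(1)=2$. Costa and Ottaviani proved
in \cite{CO02} the three theorems below. Their notion of fine action, which
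refers to a decomposition $V\simeq U\otimes U'$, is recalled in
Definition~\ref{fine}.

\vspace{3mm}

\noindent{\bf Theorem A:} {\em If $Z_k(E)\neq\emptyset$, then $[E]$ is not a
stable point of $MI(k)$. The converse fails.}

\vspace{3mm}

\noindent{\bf Theorem B:} {\em If $Z_k(E)$ has length at least $2$ (possibly
infinite), then some subgroup $G\subseteq Sym^0(E)$ with $\dim G>0$ has a fine
action.}

\vspace{3mm}

\noindent{\bf Theorem C:} {\em For $k\ge2$, each of these conditions implies the
other two:
\begin{itemize}
\item[(i)] the scheme $Z_k(E)$ is a conic;
\item[(ii)] the bundle $E$ is special;
\item[(iii)] $Sym^0(E)$ contains $SL(U')$, with a fine action.
\end{itemize}
When they hold, the conic is smooth.}

\vspace{3mm}

The hypothesis $k\ge2$ is tacit in \cite{CO02}, and it is necessary
(Remark~\ref{kone}).

The proofs of Theorems A and B in \cite{CO02} start from the normal form of a
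monad with a $k$-jumping line (\cite{Ski97}, see also \cite{Rao97}). Theorem C
relies on Coand\u a's theorem on unstable planes (\cite{Coa92}) and on the
classification of special bundles (\cite{HN82}, \cite{BT87}). Theorem B is
divided into two matrix computations, for two distinct points and for a double
point. The second one needs a degeneration, Theorem C, and the description of
special bundles by Hankel matrices.

We use none of these results. The only input from the theory of instantons is
the existence of the monad. It gives a linear map $\omega$ from $\Lambda^2V$ to
the symmetric $k\times k$ matrices, the classical hypernet of quadrics (see
\cite{CTT03}; Section 2), whose kernel cuts out $Z_k(E)$. For a decomposition
$V\simeq U\otimes U'$ we have
\[ \Lambda^2V=(S^2U\otimes\Lambda^2U')\oplus(\Lambda^2U\otimes S^2U'), \]
and $SL(U')$ acts trivially on the first summand. If $\dim\ker\omega\ge2$, the
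decomposition can be chosen so that, on the second summand, $\omega$ is a fixed
matrix times a binary quadratic form $f$. The stabilizer of $f$ then preserves
$E$. This proves Theorem B, and the case $f=0$ proves that (i) implies (iii).
Theorem A comes from a dimension count (Lemma~\ref{key}), and another dimension
count produces the two sections of $E(1)$ from (iii).

Several ingredients are borrowed. The one-parameter subgroup in the proof of
Theorem A is the one of \cite{CO02}, and Example~\ref{ex} is their example with
other coefficients. Lemma~\ref{hopf} is Hopf's lemma; in an equivalent form it is
applied to instantons in \cite{CHMS14}; Section 2. Lemma~\ref{key} amounts, for
planes $\Pi$ through a $k$-jumping line, to the bound $h^0E_{|\Pi}\le1$ of
\cite{KO03}. Proposition~\ref{sections} is known from \cite{HN82} and
\cite{BT87}, and we reprove it by the classical method of studying the zero
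scheme of a section (\cite{Har78}, \cite{NT94}). Finally, for real instantons,
Manton and Sutcliffe (\cite{MS14}; Section 4) deduce circle invariance from
constraints on the ADHM data, which is a counterpart of the torus case of
Proposition~\ref{binary}.

Sections 2 and 3 contain the linear algebra. Theorem A is proved in Section 4,
and Theorems B and C in Section 5.

\section{Preliminaries on instantons and jumping lines}

In this section we write the monad as a bilinear product and we see what a
$k$-jumping line imposes on it.

\begin{nota}
$\PP(S)$ is the space of one-dimensional subspaces of $S$, and
$\GG\subseteq\PP(\Lambda^2V)=\PP^5$ is the Pl\"ucker quadric. We fix a vector
space $H$ of dimension $k$ and a symplectic space $(W,\langle\ ,\ \rangle)$ of
dimension $2k+2$. Given a bilinear product $H\times V\to W$, $(h,v)\mapsto hv$,
and subspaces $H'\subseteq H$, $V'\subseteq V$, we denote by $H'V'$ the span of
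the products of their elements.
\end{nota}

By \cite{BH78} (see also \cite{CTT03}; Section 2), the $k$-instanton bundles are
exactly the cohomology bundles of the self-dual monads
\begin{equation}\label{monad}
H\otimes\OO(-1)\longrightarrow W\otimes\OO\longrightarrow H^*\otimes\OO(1)
\end{equation}
whose first map is given by a product such that
\begin{itemize}
\item[(M1)] $hv\neq0$ whenever $h\neq0$ and $v\neq0$;
\item[(M2)] $\langle hv,h'v\rangle=0$ for all $h,h',v$;
\item[(M3)] $HV=W$.
\end{itemize}
The fiber of $E$ at $[v]$ is $(Hv)^\perp/Hv$. From now on $E$ is a $k$-instanton
bundle and such a product is fixed. Polarizing (M2) we get
\begin{equation}\label{swap}
\langle hu,h'v\rangle=-\langle hv,h'u\rangle=\langle h'u,hv\rangle .
\end{equation}
Hence there is a linear map
\[ \omega\colon\Lambda^2V\to S^2H^*,\qquad
\omega(u\wedge v)(h,h')=\langle hu,h'v\rangle, \]
and we put $K=\ker\omega$.

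Let $l=\PP(V_1)$ be the line through $[u]$ and $[v]$. The monad gives
$H^0E_{|l}=(HV_1)^\perp$, and the sections vanishing at $[u]$ are the vectors
$hu$ orthogonal to $Hv$. So the jumping order $p=h^0E_{|l}(-1)$ is the corank of
$\omega(u\wedge v)$, and
\begin{equation}\label{Zk}
Z_k(E)=\PP(K)\cap\GG .
\end{equation}
As usual, and as in \cite{CO02}; Remark 2.6, the scheme structure of $Z_k(E)$ is
that of this intersection.

\begin{defn}[\cite{CO02}; Definition 4.3]\label{fine}
A subgroup $G\subseteq Sym(E)$ has a fine action if there are two-dimensional
spaces $U$, $U'$ and isomorphisms
\[ V\simeq U\otimes U',\qquad W\simeq S^kU\otimes U',\qquad H\simeq S^{k-1}U \]
such that $G$ acts on $V$ as a subgroup of $SL(U)\times SL(U')$, and the
resulting actions on the three spaces preserve the monad. That is, they preserve
the symplectic form and satisfy $g(hv)=(gh)(gv)$.
\end{defn}

The definition in \cite{CO02} is written for the duals of our $V$ and $H$, which
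is immaterial since the representations of $SL(U)\times SL(U')$ are self-dual.
It also allows subgroups of $GL(U)\times GL(U')$, which we shall not need. For
$G\subseteq SL(U')$, a fine action is just a symplectic action on $W$ such that
$g(hv)=h(gv)$ and $W\simeq(U')^{\oplus(k+1)}$ as a $G$-module.

\begin{lemma}[Hopf]\label{hopf}
If $H'\subseteq H$ and $V'\subseteq V$ are nonzero subspaces, then
$\dim H'V'\ge\dim H'+\dim V'-1$.
\end{lemma}

\noindent{\bf Proof.} The kernel of $H'\otimes V'\to H'V'$ has codimension
$\dim H'V'$. By (M1) its projectivization misses the Segre variety, which has
dimension $\dim H'+\dim V'-2$. \qed

\begin{lemma}\label{key}
Let $\PP(V_1)$ be a $k$-jumping line. Then $L=HV_1$ is a Lagrangian subspace of
$W$, and $hv\notin L$ whenever $h\neq0$ and $v\notin V_1$.
\end{lemma}

\noindent{\bf Proof.} $L$ is isotropic by (\ref{Zk}) and $\dim L\ge k+1$ by
Lemma~\ref{hopf}, so $L=L^\perp$. Fix $v\notin V_1$ and put
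\[ H'=\{h\in H\mid hv\in L\},\qquad d=\dim H',\qquad V'=V_1\oplus\CC v. \]
The space $H'V'$ lies in $L$, so it is orthogonal to $L$. It is also orthogonal
to $Hv$. For $H'v$ this is (M2), while for $h\in H'$, $u\in V_1$ and $h'\in H$ we
have $\langle hu,h'v\rangle=-\langle hv,h'u\rangle=0$, since $hv$ and $h'u$ lie
in $L$. As $\dim(L+Hv)=(k+1)+(k-d)$, we obtain $\dim H'V'\le d+1$. If $d>0$,
Lemma~\ref{hopf} would give $\dim H'V'\ge d+2$. Hence $d=0$. \qed

\begin{cor}\label{skew}
If $k\ge2$, distinct $k$-jumping lines are skew. In particular $Z_k(E)$ contains
no line of $\PP^5$.
\end{cor}

\noindent{\bf Proof.} Suppose that a second $k$-jumping line $\PP(V_2)$ is
spanned by $u\in V_1$ and $v\notin V_1$. By Lemma~\ref{key}, $Hu\cap Hv=0$, so
$k+1=\dim HV_2=2k$ and $k=1$. For the last assertion, recall that a line in
$\GG$ is a pencil of concurrent lines. \qed

\section{Rulings and subgroups of $SL(2)$}

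To a decomposition $V\simeq U\otimes U'$ we attach the summand
\[ R=\Lambda^2U\otimes S^2U'\simeq S^2U' \]
of $\Lambda^2V$. The line $\PP(U\otimes e)$ corresponds to $e^2\in R$, and the
Pl\"ucker form restricts on $R$ to the discriminant, up to a nonzero factor. So
$\PP(R)\cap\GG$ is a smooth conic, namely a ruling of the quadric
$\PP(U)\times\PP(U')$.

\begin{lemma}\label{ruling}
\begin{itemize}
\item[(i)] Three pairwise skew lines of $\PP^3$, seen as points of $\GG$, span
the plane $\PP(R)$ of some decomposition $V\simeq U\otimes U'$.
\item[(ii)] A line of $\PP^5$ not contained in $\GG$ lies in the plane $\PP(R)$
of some decomposition.
\end{itemize}
\end{lemma}

\noindent{\bf Proof.} (i) If the lines are $\PP(V_i)$, then $V=V_1\oplus V_2$
and $V_3$ is the graph of an isomorphism $V_1\to V_2$. This identifies the $V_i$
with $U\otimes e_1$, $U\otimes e_2$ and $U\otimes(e_1+e_2)$, and the squares
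$e_1^2$, $e_2^2$, $(e_1+e_2)^2$ span $S^2U'$.

(ii) The line is spanned by two vectors $q,r$ which are orthogonal for the
Pl\"ucker form, with $q$ not isotropic. Since $q^\perp$ is nondegenerate, $r$
lies in a nondegenerate two-dimensional subspace $P\subseteq q^\perp$. The plane
$\PP(\CC q\oplus P)$ cuts $\GG$ in a smooth conic. Three distinct points of this
conic span the plane and are pairwise not orthogonal, that is, they are pairwise
skew lines. Now apply (i). \qed

\vspace{3mm}

A linear form $f$ on $R$ is the same as a binary quadratic form
$e\mapsto f(e^2)$ on $U'$. Let $G_f$ be the identity component of its stabilizer
in $SL(U')$. It is a torus $\CC^*$ if $f$ has two distinct roots, a unipotent
group $\CC$ if $f$ has a double root, and $SL(U')$ if $f=0$.

\begin{prop}\label{binary}
If $\ker f\subseteq K$, then $G_f\subseteq Sym^0(E)$, with a fine action.
\end{prop}

\noindent{\bf Proof.} By hypothesis $\omega(r)=f(r)B$ for all $r\in R$, with a
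fixed $B\in S^2H^*$. Since $SL(U')$ acts trivially on the other summand
$S^2U\otimes\Lambda^2U'$, the map $\omega$ is $G_f$-invariant. Thus $G_f$, acting
trivially on $H$, preserves the pull-back of $\langle\ ,\ \rangle$ to
$H\otimes V$. By (M3), $W$ is the quotient of $H\otimes V$ by the radical of this
form. So $g(hv)=h(gv)$ defines a symplectic action of $G_f$ on $W$, the monad is
preserved, and $G_f\subseteq Sym^0(E)$.

It remains to see that the quotient $W$ of $H\otimes V\simeq(U')^{\oplus2k}$ is
isomorphic to $(U')^{\oplus(k+1)}$. For $SL(U')$ this follows from complete
reducibility. For $\CC^*$ the weights of $W$ are $\pm1$, and they have the same
multiplicity because $W$ is symplectic. For $\CC$, a generator $N$ of the Lie
algebra has square zero, and $NW=H(NV)$ has dimension at least $k+1$ by
Lemma~\ref{hopf}. So $N$ has $k+1$ Jordan blocks of size $2$ on $W$. \qed

\section{Nonstable points of $MI(k)$}

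In this section we prove both assertions of Theorem A.

\begin{thm}
If $Z_k(E)\neq\emptyset$, then $[E]$ is not stable.
\end{thm}

\noindent{\bf Proof.} Take $V_1$ and $L$ as in Lemma~\ref{key}. Write
$V=V_1\oplus V_2$ and $W=L\oplus L'$ with $L'$ Lagrangian, and let $\pi,\pi'$ be
the projections onto $L,L'$. For $t\in\CC$ define a new product by
\[ h\cdot_t(u+v)=hu+\pi'(hv)+t^2\pi(hv),\qquad u\in V_1,\ v\in V_2. \]
For $t\neq0$ we have $h\cdot_tx=\mu(t)\bigl(h\,(\lambda(t)x)\bigr)$, where
$\lambda(t)=(t^{-1},t)\in SL(V_1\oplus V_2)$ and
$\mu(t)=(t,t^{-1})\in Sp(L\oplus L')$. So this product defines $\lambda(t)^*E$.

For $t=0$, condition (M2) holds by continuity, and (M3) holds because $HV_1=L$
and $\pi'(HV_2)=\pi'(W)=L'$. If $h\neq0$ and $h\cdot_0(u+v)=0$, then $hu=0$ and
$hv\in L$, so $u=0$ and, by Lemma~\ref{key}, $v=0$. This is (M1).

We have thus a family of $k$-instanton bundles over $\CC$, and
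$\lim_{t\to0}[\lambda(t)^*E]$ exists in $MI(k)$. The limit is fixed by $\lambda$.
If it lies in the orbit of $[E]$, then $Sym(E)$ is infinite. Otherwise the orbit
is not closed. \qed

\begin{example}[compare \cite{CO02}; Example 4.6]\label{ex}
Let $k=3$, let $W=\CC^8$ with
$\langle w,w'\rangle=\sum_{i=1}^4(w_iw'_{i+4}-w_{i+4}w'_i)$, and define
$hx=(h_1,h_2,h_3)\cdot A(x)$, where
\[ A(x)=\left(\begin{array}{cccc|cccc}
x_0&x_1&0&x_3&0&0&x_3&x_2\\
0&x_0&x_1&0&0&x_3&x_2&0\\
0&0&x_0&x_1&2x_3&x_2&0&-x_0
\end{array}\right). \]
The minors on the columns $123$ and $567$ are $x_0^3$ and $-2x_3^3$. When
$x_0=x_3=0$, those on the columns $234$ and $678$ are $x_1^3$ and $-x_2^3$. This
gives (M1). Each coordinate of $hx$ contains a monomial $h_ix_j$ which occurs in
no other coordinate, and this gives (M3). With $p_{ij}=x_iy_j-x_jy_i$, the
bilinear form $(h,h')\mapsto\langle hx,h'y\rangle$ has matrix
\[ \begin{pmatrix}
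-p_{23}&p_{13}&2p_{03}+p_{12}\\
p_{13}&p_{03}+p_{12}&p_{02}\\
2p_{03}+p_{12}&p_{02}&p_{01}
\end{pmatrix}. \]
It vanishes for $x=y$, which is (M2). Its entries span all the $p_{ij}$, so
$K=0$. Hence we have a $3$-instanton bundle $E$ with $Z_3(E)=\emptyset$.

The product and the symplectic form are preserved by $\CC^*$ acting on the
coordinates with weights
\[ V:\ -3,-1,1,3;\qquad H:\ -2,0,2;\qquad W:\ -5,-3,-1,1,5,3,1,-1. \]
This action is fine, with weights $\pm1$ on $U$ and $\pm2$ on $U'$. So the
converses of Theorem A and of Theorem B are both false.
\end{example}

\section{From $Z_k$ to $Sym$, and back}

\noindent{\bf Proof of Theorem B.} By (\ref{Zk}), $\dim\PP(K)\ge1$. Moreover
$\PP(K)\not\subseteq\GG$. For $k\ge2$ this follows from Corollary~\ref{skew},
and for $k=1$ it holds because $\dim K\ge5$. So $\PP(K)$ contains a line which
does not lie in $\GG$. By Lemma~\ref{ruling}(ii), this line is $\PP(\ker f)$ for
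some decomposition $V\simeq U\otimes U'$ and some linear form $f\neq0$ on $R$. By
Proposition~\ref{binary} we can take $G=G_f$. \qed

\begin{remark}
For $k\ge2$ we may use the line spanned by any length $2$ subscheme of $Z_k(E)$.
That subscheme is then the divisor of $f$ on the conic $\PP(R)\cap\GG$. So two
distinct points give $G\simeq\CC^*$ and a double point gives $G\simeq\CC$, as in
\cite{CO02}; Theorems 5.3 and 5.1.
\end{remark}

For Theorem C we need to recover the jumping lines from the sections of $E(1)$.

\begin{prop}\label{sections}
If $k\ge2$ and $h^0E(1)\ge2$, then $h^0E(1)=2$ and $Z_k(E)$ is a smooth conic.
\end{prop}

\noindent{\bf Proof.} Let $s$ be a nonzero section of $E(1)$. Since $h^0E=0$, its
zero scheme $Y$ is a locally complete intersection curve of degree
$c_2(E(1))=k+1\ge3$, and there is an exact sequence
\[ 0\to\OO\to E(1)\to\II_Y(2)\to0. \]
It gives $h^0\II_Y(2)=h^0E(1)-1$, so $Y$ lies on a quadric $Q$. By Serre duality
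$h^2E(-2)=h^1E(-2)=0$, so it also gives $h^1\OO_Y(-1)=h^2\II_Y(-1)=0$.

\vspace{2mm}

\noindent{\em Claim:} If $C\subseteq Y$ is an integral curve, or a nonzero
effective divisor on a plane, then $\deg C=1$.

\noindent{\em Proof of the Claim:} As $\OO_C$ is a quotient of $\OO_Y$, we have
$h^1\OO_C(-1)=0$. Hence $H^0\OO_C=\CC$ maps onto $H^0\OO_{C\cap\Pi}$ for a
general plane $\Pi$, and the latter space has dimension $\deg C$.

\vspace{2mm}

Suppose that $Q=\Pi_1+\Pi_2$ for two planes, possibly equal. Multiplication by
the equation of $\Pi_1$ gives an exact sequence
\[ \OO_{Y\cap\Pi_2}(-1)\to\OO_Y\to\OO_{Y\cap\Pi_1}\to0. \]
By the Claim, the one-dimensional part of each $Y\cap\Pi_i$ has degree at most
$1$. So $\deg Y\le2$, a contradiction.

Therefore $Q$ is smooth or an irreducible cone, and $Y$ is a Weil divisor on this
normal surface. By the Claim, $Y$ is a sum of $k+1$ lines, possibly repeated, and
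no two of the summands add up to a plane section. On a cone any two lines,
distinct or not, add up to a plane section. On a smooth quadric so do any two
lines of opposite rulings. Hence $Q$ is smooth and $Y$ has type $(k+1,0)$.

Every line $l$ of the other ruling meets $Y$ in a scheme of length $k+1\ge3$. A
quadric containing $Y$ contains all these lines and so equals $Q$, whence
$h^0E(1)=2$. Moreover $s_{|l}$ is a nonzero section of $E_{|l}(1)$ with $k+1$
zeros, so $l$ is a $k$-jumping line. These lines form a smooth conic in $\GG$,
and $\PP(K)$ contains its plane. Every $\PP^3\subseteq\PP^5$ contains a line of
$\GG$, so by Corollary~\ref{skew} $\PP(K)$ equals this plane and $Z_k(E)$ is the
conic. \qed

\vspace{3mm}

\noindent{\bf Proof of Theorem C.} Assume (i). By Corollary~\ref{skew} there are
three pairwise skew $k$-jumping lines. By Lemma~\ref{ruling}(i), $R\subseteq K$
for some decomposition $V\simeq U\otimes U'$. Proposition~\ref{binary} with $f=0$
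gives (iii).

Assume (iii). By (\ref{monad}), $H^0E(1)=\widetilde H/H$, where
\[ \widetilde H=\{s\in Hom(V,W)\mid\langle s(v),hv\rangle=0
\mbox{ for all }h\in H,\ v\in V\}. \]
As $V\simeq(U')^{\oplus2}$ and $W\simeq(U')^{\oplus(k+1)}$, the
$SL(U')$-equivariant maps $s\colon V\to W$ form a space of dimension $2k+2$. For
such an $s$ and for $h\in H$, the quadratic form $v\mapsto\langle s(v),hv\rangle$
on $U'\oplus U'$ is $SL(U')$-invariant, so it is a multiple of the determinant.
Thus belonging to $\widetilde H$ imposes at most $k$ linear conditions on $s$,
one for each vector of a basis of $H$. It follows that $\dim\widetilde H\ge k+2$
and $h^0E(1)\ge2$, and Proposition~\ref{sections} gives (ii).

Finally, by the same proposition, (ii) implies (i) and the smoothness of the
conic. \qed

\begin{remark}\label{kone}
For $k=1$ we have $W\simeq V$, and $\omega$ is a symplectic form on $V$. It is
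the tensor product of a symmetric form on $U$ and a skew form on $U'$ for a
suitable decomposition, so (iii) holds. But $Z_1(E)$ is a quadric threefold and
$h^0E(1)=5$, so (i) and (ii) fail.
\end{remark}

\end{document}
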